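\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DC}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ebar}{\overline{\mathbb{E}}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\CQ}{\overline{\mathbb{H}}}
\newcommand{\HB}{\mathbb{H}_\mu}
\newcommand{\CHB}{\overline{\mathbb{H}}_\mu}
\newcommand{\QN}{\mathbb{H}_{N}}
\newcommand{\CQN}{\overline{\mathbb{H}}_{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mh}{\mu_{\mathrm{hexa}}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
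\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The hexablock via its Minkowski functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Pal and Tomar attached a domain $\Q\subset\C^4$, the \textit{hexablock}, to the $\mu$-synthesis problem for upper triangular $2\times2$ matrices. They proved that
\[
\Q=\Int(\CHB)=\HB\cup(\{0\}\times\E)=\Int(\HB)\cup(\{0\}\times\E),
\]
where $\HB$ is the image in $\C^4$ of the $\mu$-unit ball and $\E$ is the tetrablock. We give a short proof of this theorem, together with the comparison with the normed hexablock and the polynomial and linear convexity of $\Q$. The proof extends the structured singular value to a continuous weighted homogeneous function on $\C^4$. It solves no extremal problem and uses nothing about the tetrablock beyond its definition. The explicit descriptions of $\Q$ are then recovered by completing two squares. As an application we show that $\Q\cap\R^4$ is convex, as conjectured by the same authors.
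\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\noindent In what follows, $\D$ is the open unit disc in $\C$ and $\T$ is its boundary. The space $M_2(\C)$ of $2\times2$ complex matrices carries the operator norm $\|\cdot\|$, and $\Int(S)$ is the interior of a set $S$. Points of $\C^4$ are written as $q=(a,x)$ with $x=(x_1,x_2,x_3)$. For $\lm\in\C$ and $z=(z_1,z_2)\in\C^2$ we put
\[
\lm\cdot q=(\lm a,\lm x_1,\lm x_2,\lm^2x_3),\qquad h_x(z)=1-x_1z_1-x_2z_2+x_3z_1z_2,
\]
and for $z\in\DC^2$ we put $\delta(z)=\sqrt{(1-|z_1|^2)(1-|z_2|^2)}$.

\smallskip

To measure the stability of a feedback system under perturbations of a prescribed shape, Doyle \cite{Doyle} introduced the \textit{structured singular value}. For a linear subspace $E\subseteq M_2(\C)$ it is given by
\[
\mu_E(A)=\big(\inf\{\|X\| : X\in E,\ \det(I-AX)=0\}\big)^{-1},
\]
where the value is $0$ if there is no such $X$. The $\mu$-synthesis problem concerns analytic interpolation from $\D$ into the unit ball of $\mu_E$. This ball is unbounded in general, and one tries to replace it by a bounded polynomial image. The scalar matrices lead in this way to the symmetrized bidisc \cite{AY}, the upper triangular matrices with constant diagonal to the pentablock \cite{ALY}, and the diagonal matrices to the \textit{tetrablock} \cite{AWY}
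\[
\E=\{x\in\C^3 : h_x(z)\neq0 \text{ for all } z\in\DC^2\}.
\]

From now on $E$ is the space of all upper triangular matrices, and $\mh=\mu_E$. This case was taken up by Biswas, Pal and Tomar \cite{BPT}. With $\pi(A)=(a_{21},a_{11},a_{22},\det A)$ for $A=(a_{ij})$, they defined the \textit{$\mu$-hexablock} and the \textit{normed hexablock}
\[
\HB=\{\pi(A):\mh(A)<1\},\qquad \QN=\{\pi(A):\|A\|<1\},
\]
and the \textit{hexablock}
\[
\Q=\Big\{q\in\C\times\E : \sup_{z\in\D^2}|\psi_z(q)|<1\Big\},\qquad\text{where}\quad \psi_z(q)=\frac{a\,\delta(z)}{h_x(z)}.
\]
For later work on $\Q$, see \cite{BSS, BPT2, Edigarian, PST}. The main result of \cite{BPT} is that $\Q$ is a domain which can be recovered from $\HB$ by the identity \eqref{eqn_main} below. We state it together with the results that accompany it in Sections 3--5 of that paper.

\begin{thm}[Biswas--Pal--Tomar]\label{thm_main}
The following hold.
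\begin{enumerate}
\item For $A\in M_2(\C)$, we have $\mh(A)<1$ if and only if $\pi(A)\in\Q$, and $\mh(A)\leq1$ if and only if $\pi(A)\in\CQ$.

\item $\Q$ is a domain contained in $\D^4$. It is $(1,1,1,2)$-quasi-balanced, that is, $\lm\cdot\Q\subseteq\Q$ for $\lm\in\DC$. Its closure is
\begin{equation}\label{eqn_closure}
\CQ=\{q\in\C\times\Ebar : |\psi_z(q)|\leq1 \text{ for all } z\in\D^2\}.
\end{equation}

\item $\Q$ is linearly convex, and both $\Q$ and $\CQ$ are polynomially convex.

\item $\CQ=\CHB=\overline{\Int(\HB)}$ and
\begin{equation}\label{eqn_main}
\Q=\Int(\CHB)=\HB\cup(\{0\}\times\E)=\Int(\HB)\cup(\{0\}\times\E).
\end{equation}

\item $\HB$ and $\QN$ are connected but not open, and the interior of each consists of its points with $a\neq0$. The sets
\[
\Int(\CQN)=\Int(\QN)\subsetneq\Int(\HB)\subsetneq\Int(\CHB)
\]
are domains, and $\HB\setminus\QN$ contains a non-empty open set.
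\end{enumerate}
\end{thm}

The proof in \cite{BPT} regards $\Q$ as a family of discs over $\E$. It begins with the extremal problem
\[
K_*(x)=\sup_{z\in\D^2}\frac{\delta(z)}{|h_x(z)|}\qquad(x\in\E),
\]
which is solved by finding the critical points in four real variables. The continuity of $K_*$ is read off from the solution. The closures are then treated with the characterizations of $\E$ and $\Ebar$ from \cite{AWY}. Part (3) is built on the corresponding theorems for the tetrablock \cite{AWY, Zwonek} and on two successive approximations of $\psi_z$. Recently Edigarian \cite{Edigarian}, in proving that $\Q$ is a Lempert domain, found a closed formula for $K_*$. His argument also works over $\E$. It moves each point to a normal form by an automorphism and follows the transformation of the relevant quantities.

\smallskip

We treat the four coordinates together. The determinant $\det(I-AX)$ is an affine function of $\pi(A)$, so it makes sense at every point of $\C^4$, including those that $\pi$ omits. In Section \ref{sec_gauge} this gives a continuous function $\rho$ on $\C^4$ such that
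\[
\rho(\lm\cdot q)=|\lm|\rho(q),\qquad \rho\circ\pi=\mh,\qquad \Q=\{\rho<1\}.
\]
Thus $\rho$ is the weighted Minkowski functional of $\Q$. Theorem \ref{thm_main} is deduced in Sections \ref{sec_hexa} and \ref{sec_mu}. As $\rho$ is continuous everywhere, the points over $\partial\E$ need no separate discussion. We use neither $K_*$, nor automorphisms, nor any theorem on the tetrablock.

\smallskip

The last two sections are not needed for Theorem \ref{thm_main}. In Section \ref{sec_sup}, one identity yields both the extremal point of \cite[Proposition 2.1]{BPT} and Edigarian's formula, and hence the explicit membership tests for $\Q$, $\HB$ and $\QN$. In Section \ref{sec_real} we recover the six boundary pieces of $\Q\cap\R^4$ and deduce that this set is convex. Convexity was conjectured in \cite[Section 6]{BPT}, and we have not seen a proof recorded.

\smallskip

Several ingredients are borrowed. For block diagonal structures, the expression of $\mu_E$ as a maximum of spectral radii, and the resulting continuity, are classical \cite{Doyle, PD}. Zapa\l owski \cite{Zap} used $\mu_E$ as a Minkowski functional in his study of generalized tetrablocks. The largest modulus of a root plays the same role for the symmetrized polydisc; see \cite{EZ, Nikolov}. Lemma \ref{lem_norm}, the elimination of $w$ in Proposition \ref{prop_rho} and the inverse \eqref{eqn_inverse} of $\pi$ occur in \cite[Section 3]{BPT}, and the first two are modelled on \cite{ALY}. We prove all of these facts where we need them. The simplification comes from defining the functional on the whole of $\C^4$ and deriving the theorem from it.

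\section{An extension of the structured singular value}\label{sec_gauge}

\noindent We write the elements of $E$ as $X=\begin{pmatrix}z_1&w\\0&z_2\end{pmatrix}$ and put $\B=\{X\in E:\|X\|\leq1\}$. The function $\delta$ enters through the shape of this compact set.

\begin{lem}\label{lem_norm}
We have $\|X\|\leq1$ if and only if $z\in\DC^2$ and $|w|\leq\delta(z)$. Likewise, $\|X\|<1$ if and only if $z\in\D^2$ and $|w|<\delta(z)$.
\end{lem}

\begin{proof}
Since $|z_j|\leq\|X\|$, we may assume that $z\in\DC^2$, respectively $z\in\D^2$. The Hermitian matrix $I-X^*X$ has determinant $\delta(z)^2-|w|^2$, and its trace exceeds its determinant by $1-|z_1z_2|^2\geq0$. So it is positive semi-definite, respectively positive definite, exactly when its determinant is non-negative, respectively positive.
\end{proof}

For $q\in\C^4$ and $X\in E$, let $L_q(X)=h_x(z)-aw$. Then
\begin{equation}\label{eqn_det}
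L_{\pi(A)}(X)=1-\tr(AX)+\det(AX)=\det(I-AX).
\end{equation}
Factor $L_q$ along the line through $X$:
\begin{equation}\label{eqn_factor}
L_q(\lm X)=1-(x_1z_1+x_2z_2+aw)\lm+x_3z_1z_2\lm^2=(1-\al_1\lm)(1-\al_2\lm),
\end{equation}
where $\al_j=\al_j(q,X)$ are labelled so that $|\al_1|\geq|\al_2|$. We define
\[
\rho(q)=\max_{X\in\B}|\al_1(q,X)|.
\]
The $\al_j$ are the roots of a monic quadratic whose coefficients are polynomials in $(q,X)$. Hence $|\al_1|$ is continuous in $(q,X)$, and the maximum exists.

\begin{prop}\label{prop_rho}
Let $q\in\C^4$, $\lm\in\C$ and $A\in M_2(\C)$. Then:
\begin{enumerate}
\item $\rho$ is continuous on $\C^4$ and $\rho(\lm\cdot q)=|\lm|\rho(q)$;
\item $\rho(\pi(A))=\mh(A)$;
\item $\rho(q)<1\iff L_q$ has no zero in $\B\iff q\in\Q$;
\item $\rho(q)\leq1\iff h_x(z)\neq0$ and $|a|\delta(z)\leq|h_x(z)|$ for all $z\in\D^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The maximum of a jointly continuous function over a fixed compact set is continuous. Replacing $q$ by $\lm\cdot q$ multiplies both roots by $\lm$. This proves (1).

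Let $t>0$. The matrices $\lm X$ with $|\lm|\leq t$ and $X\in\B$ fill $t\B$, so \eqref{eqn_factor} gives
\begin{equation}\label{eqn_zero}
L_q \text{ has a zero in } t\B\iff t\rho(q)\geq1.
\end{equation}
Thus the least norm of a zero of $L_q$ is $1/\rho(q)$, and there is no zero if $\rho(q)=0$. Now (2) follows from \eqref{eqn_det}.

The first equivalence in (3) is \eqref{eqn_zero} with $t=1$. By Lemma \ref{lem_norm}, $L_q$ has no zero in $\B$ if and only if $h_x(z)\neq aw$ whenever $z\in\DC^2$ and $|w|\leq\delta(z)$, that is,
\begin{equation}\label{eqn_ineq}
|a|\delta(z)<|h_x(z)|\quad\text{for all } z\in\DC^2.
\end{equation}
This says that $x\in\E$ and that the continuous function $z\mapsto|\psi_z(q)|$ has maximum less than $1$ on $\DC^2$. That maximum is its supremum over $\D^2$, which proves (3).

Finally, applying \eqref{eqn_zero} to all $t<1$ shows that $\rho(q)\leq1$ if and only if $L_q$ has no zero of norm less than $1$. By Lemma \ref{lem_norm}, this means that $h_x(z)\neq aw$ whenever $z\in\D^2$ and $|w|<\delta(z)$. This is the condition in (4).
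\end{proof}

\section{The hexablock}\label{sec_hexa}

\noindent We now read off the topology of $\Q$ from the continuity and homogeneity of $\rho$.

\begin{proof}[Proof of Theorem \ref{thm_main}, parts $(1)$ and $(2)$]
By Proposition \ref{prop_rho}, the set $\Q=\{\rho<1\}$ is open and quasi-balanced. It is connected because the path $r\cdot q$, $0\leq r\leq1$, joins $0$ to $q\in\Q$ within $\Q$. Taking for $X$ the three matrix units in $E$ and then $I$ in \eqref{eqn_factor}, we get $|a|,|x_1|,|x_2|\leq\rho(q)$ and $|x_3|\leq\rho(q)^2$. Hence $\Q\subseteq\D^4$.

If $\rho(q)=1$, then $\rho(r\cdot q)=r$ for $r>0$. So $q$ is a limit both of points with $\rho<1$ and of points with $\rho>1$. Therefore
\begin{equation}\label{eqn_regular}
\CQ=\{\rho\leq1\}\qquad\text{and}\qquad\Int(\CQ)=\Q.
\end{equation}
Part (1) follows, since $\rho\circ\pi=\mh$.

The same scaling applied to $\E=\{x:\rho(0,x)<1\}$ gives $\Ebar=\{x:\rho(0,x)\leq1\}$. By Proposition \ref{prop_rho}(4) with $a=0$, we have $x\in\Ebar$ if and only if $h_x$ has no zero in $\D^2$. For general $a$, Proposition \ref{prop_rho}(4) is now precisely \eqref{eqn_closure}.
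\end{proof}

Recall that a domain is \textit{linearly convex} if its complement is a union of affine complex hyperplanes. The \textit{polynomial hull} $\widehat K$ of a compact set $K$ consists of the points $q$ such that $|f(q)|\leq\max_K|f|$ for every polynomial $f$. The set $K$ is \textit{polynomially convex} if $\widehat K=K$, and a domain is so called if it contains the hull of each of its compact subsets.

\begin{proof}[Proof of Theorem \ref{thm_main}, part $(3)$]
If $q_0\notin\Q$, then $L_{q_0}(X)=0$ for some $X\in\B$. The affine function $q\mapsto L_q(X)$ vanishes at $q_0$ and nowhere on $\Q$. Its zero set is the required hyperplane.

Next, let $K\subset\C^4$ be compact and let $c=\max_K\rho$. We claim that $\rho\leq c$ on $\widehat K$. Fix $X\in\B$. The symmetric expressions $\al_1\al_2$ and $\al_1^n+\al_2^n$ are polynomials in $q$. Hence the bounds
\[
|\al_1\al_2|\leq c^2,\qquad|\al_1^n+\al_2^n|\leq2c^n\quad(n\geq1)
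\]
pass from $K$ to $\widehat K$. At a point of $\widehat K$, the first gives $|\al_2|\leq c$, and then the second gives $|\al_1|^n\leq3c^n$ for all $n$. So $|\al_1|\leq c$, which proves the claim. It remains to note that $c<1$ if $K\subset\Q$, and that $c\leq1$ if $K=\CQ=\{\rho\leq1\}$.
\end{proof}

\section{The $\mu$-hexablock and the normed hexablock}\label{sec_mu}

\noindent The sets $\HB$ and $\QN$ can be handled at the same time, because $\pi$ is invertible away from the hyperplane $Z=\{q\in\C^4:a=0\}$. Indeed, $\pi$ maps $M_*=\{A:a_{21}\neq0\}$ homeomorphically onto $\C^4\setminus Z$, with inverse
\begin{equation}\label{eqn_inverse}
q\longmapsto\begin{pmatrix}x_1&(x_1x_2-x_3)/a\\a&x_2\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem_int}
For every $S\subseteq M_2(\C)$, we have $\Int(\pi(S))=\pi(\Int(S))\setminus Z$.
\end{lem}

\begin{proof}
Every point of $\pi(S)\cap Z$ satisfies $x_3=x_1x_2$, so none of them is interior to $\pi(S)$. Outside $Z$, the assertion follows from the homeomorphism above.
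\end{proof}

The next fact is standard, and we include its proof for completeness.

\begin{lem}\label{lem_conn}
If $\Omega\subseteq\C^n$ is a domain and $Y$ is a complex hyperplane, then $\Omega\setminus Y$ is a domain which is dense in $\Omega$.
\end{lem}

\begin{proof}
Only connectedness needs proof. Let $U\subseteq\Omega$ be an open ball. The complex line through two points of $U\setminus Y$ meets $U$ in a disc and $Y$ in at most one point, so $U\setminus Y$ is connected. Thus a locally constant function on $\Omega\setminus Y$ extends to a locally constant function on $\Omega$, and is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, parts $(4)$ and $(5)$]
By part (1), $\HB$ is the image of the open set $\pi^{-1}(\Q)$. So \eqref{eqn_inverse} and Lemma \ref{lem_int} give
\[
\Int(\HB)=\HB\setminus Z=\Q\setminus Z\subseteq\HB\subseteq\Q.
\]
As $\Q\setminus Z$ is dense in $\Q$, all these sets have closure $\CQ$. Hence $\Int(\CHB)=\Q$ by \eqref{eqn_regular}. The other equalities in \eqref{eqn_main} hold because $\Q\cap Z=\{0\}\times\E$. This proves (4).

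Let $\mathbb B$ be the open norm unit ball of $M_2(\C)$. By compactness, $\CQN=\pi(\overline{\mathbb B})$. Lemma \ref{lem_int}, applied to $\overline{\mathbb B}$ and to $\mathbb B$, gives
\[
\Int(\CQN)=\Int(\QN)=\QN\setminus Z=\pi(\mathbb B\cap M_*).
\]
This set and $\Int(\HB)=\Q\setminus Z$ are connected by Lemma \ref{lem_conn}. The sets $\QN$ and $\HB$ are connected, being continuous images of sets that are starlike about $0$. Both contain the origin, which lies in $Z$. So neither is open, and $\Int(\HB)\neq\Q$.

Finally, $\QN\subseteq\HB$ because $\mh(A)\leq\|A\|$. The point $(\frac14,0,0,\frac12)$ lies in $\Q\setminus Z$ by \eqref{eqn_ineq}, while its only preimage \eqref{eqn_inverse} has an entry equal to $-2$. Thus the open set $\Int(\HB)\setminus\CQN$ is non-empty. This gives the remaining assertions of (5) and completes the proof of Theorem \ref{thm_main}.
\end{proof}

\section{The supremum of the linear fractional maps}\label{sec_sup}

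\noindent For an explicit membership test one needs the value of $K_*$. Put
\[
\be=1-|x_1|^2-|x_2|^2+|x_3|^2,\qquad d=x_1x_2-x_3.
\]
In the next result, the extremal point is that of \cite[Proposition 2.1]{BPT} and the extremal value is that of \cite{Edigarian}. We obtain both without differentiation.

\begin{prop}\label{prop_sup}
Let $x\in\E$. Then $\be^2>4|d|^2$ and
\[
K_*(x)^{-2}=V(x):=\tfrac12\Big(\be+\sqrt{\be^2-4|d|^2}\Big).
\]
The function $\delta/|h_x|$ attains its maximum over $\DC^2$ at exactly one point $(\zeta_1,\zeta_2)$. This point lies in $\D^2$, and for $\{j,k\}=\{1,2\}$,
\begin{equation}\label{eqn_zeta}
\zeta_j=\frac{2\overline{\be}_j}{1+|\be_j|^2-|\be_k|^2+\sqrt{(1+|\be_j|^2-|\be_k|^2)^2-4|\be_j|^2}},\qquad\be_j=\frac{x_j-\overline x_kx_3}{1-|x_3|^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $b_j=1+|x_j|^2-|x_k|^2-|x_3|^2$ and $c_j=x_j-\overline x_kx_3$. Write $h_x(z)=u-vz_2$, where $u=1-x_1z_1$ and $v=x_2-x_3z_1$. Since $x\in\E$, for all $z_1\in\DC$ we have
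\begin{equation}\label{eqn_uv}
0<|u|^2-|v|^2=1-|x_2|^2-2\re(c_1z_1)+(|x_1|^2-|x_3|^2)|z_1|^2.
\end{equation}
Letting $z_1$ run over $\T$ gives $b_1>2|c_1|$, and $b_2>2|c_2|$ by symmetry. Define
\[
t_j=\tfrac12\Big(b_j+\sqrt{b_j^2-4|c_j|^2}\Big),\qquad\zeta_j=\overline c_j/t_j,\qquad m=t_1-|x_1|^2+|x_3|^2.
\]
Then $t_j>|c_j|$, so $\zeta_j\in\D$, and $t_j(1+|\zeta_j|^2)=b_j$. Comparing coefficients in \eqref{eqn_uv}, we find that
\[
|u|^2-|v|^2=m(1-|z_1|^2)+t_1|z_1-\zeta_1|^2.
\]
Taking $z_1=\zeta_1$ shows that $m>0$. Also $|u-vz_2|^2=(|u|^2-|v|^2)(1-|z_2|^2)+|v-u\overline z_2|^2$. The two identities combine to
\[
|h_x(z)|^2=m\,\delta(z)^2+t_1(1-|z_2|^2)|z_1-\zeta_1|^2+|v-u\overline z_2|^2.
\]
Hence $\delta/|h_x|\leq m^{-1/2}$ on $\DC^2$. Equality fails on the boundary, where $\delta=0$. In $\D^2$ it holds if and only if $z_1=\zeta_1$ and $\overline z_2=v/u$. As $|v|<|u|$, there is exactly one such point. Interchanging the indices $1$ and $2$ shows that its second coordinate is $\zeta_2$.

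It remains to match the notation. Expansion gives
\begin{gather*}
b_1^2-\be^2=4(1-|x_2|^2)(|x_1|^2-|x_3|^2)=4|c_1|^2-4|d|^2,\\
|c_1|^2-|c_2|^2=(1-|x_3|^2)(|x_1|^2-|x_2|^2).
\end{gather*}
By the first line, $\be^2-4|d|^2=b_1^2-4|c_1|^2>0$ and $m=V(x)$. We have $1-|x_3|^2=\frac12(b_1+b_2)>0$, and so the second line gives $b_j=(1-|x_3|^2)(1+|\be_j|^2-|\be_k|^2)$. This turns $\overline c_j/t_j$ into \eqref{eqn_zeta}.
\end{proof}

The characterizations in \cite[Theorem 5.1, Corollary 3.8 and Theorem 4.6]{BPT} now take the following form.

\begin{cor}\label{cor_fibres}
The sets $\Q$, $\HB$ and $\QN$ lie in $\C\times\E$, and for $q\in\C\times\E$ the following hold:
\begin{enumerate}
\item $q\in\Q\iff|\psi_z(q)|<1$ for all $z\in\D^2\iff|a|^2<V(x)$;
\item $q\in\HB\iff a=d=0$ or $0<|a|^2<V(x)$;
\item $q\in\QN\iff a=d=0$ or $|d|^2/V(x)<|a|^2<V(x)$.
\end{enumerate}
In particular, $\Q$ is a Hartogs domain over $\E$ with real-analytic radius $\sqrt V$.
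\end{cor}

\begin{proof}
We know that $\QN\subseteq\HB\subseteq\Q\subseteq\C\times\E$, and (1) follows from Proposition \ref{prop_sup}.

Suppose that $a=0$. Then $q$ has a preimage under $\pi$ only if $d=0$. In that case $\operatorname{diag}(x_1,x_2)$ is a preimage, and its norm is less than $1$ because $q\in\Q\subseteq\D^4$.

Suppose that $a\neq0$. Then (2) holds because $\HB\setminus Z=\Q\setminus Z$. The singular values $\sigma_1\geq\sigma_2$ of the matrix \eqref{eqn_inverse} satisfy $\sigma_1\sigma_2=|x_3|<1$, so $\sigma_2<1$. Thus $\sigma_1<1$ if and only if
\[
0<(1-\sigma_1^2)(1-\sigma_2^2)=\be-|a|^2-|d|^2/|a|^2.
\]
This says that $|a|^2$ lies strictly between the roots $|d|^2/V(x)$ and $V(x)$ of $y^2-\be y+|d|^2$.
\end{proof}

\section{The real hexablock}\label{sec_real}

\noindent In this section only, we quote a result on the tetrablock. By \cite[Theorem 2.8]{AWY}, the set $\Delta=\E\cap\R^3$ is the open tetrahedron with vertices $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Equivalently, $\Delta$ is the set on which the four affine functions
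\[
\ell_1(x)=h_x(1,1),\quad\ell_2(x)=h_x(-1,-1),\quad\ell_3(x)=h_x(1,-1),\quad\ell_4(x)=h_x(-1,1)
\]
are positive. On $\overline\Delta$, define $R=\frac12\big(\sqrt{\ell_1\ell_2}+\sqrt{\ell_3\ell_4}\big)$.

\begin{thm}
The set $\Q\cap\R^4$ is convex and equals $\{(a,x)\in\R\times\Delta:|a|<R(x)\}$. Its boundary in $\R^4$ is the union of the two real-analytic hypersurfaces $\{(\pm R(x),x):x\in\Delta\}$ and the four sets
\[
\{(a,x)\in\R\times\overline\Delta:\ \ell_j(x)=0,\ |a|\leq R(x)\}\qquad(1\leq j\leq4).
\]
Each of these four sets is a closed face, that is, a closed convex extreme subset, of $\CQ\cap\R^4$.
\end{thm}

\begin{proof}
For real $x$,
\[
\be-2d=(1+x_3)^2-(x_1+x_2)^2=\ell_1\ell_2,\qquad\be+2d=(1-x_3)^2-(x_1-x_2)^2=\ell_3\ell_4.
\]
Hence $R^2=V$ on $\Delta$, and Corollary \ref{cor_fibres} gives the description of $\Q\cap\R^4$. The geometric mean of two non-negative affine functions is concave. So $R$ is concave and $\Q\cap\R^4$ is convex.

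By \eqref{eqn_regular} and the scaling $q\mapsto r\cdot q$ with $0<r<1$, the closure of $\Q\cap\R^4$ is $\CQ\cap\R^4$. Since $R$ is continuous on $\overline\Delta$ and positive on $\Delta$, this closure also equals $\{(a,x)\in\R\times\overline\Delta:|a|\leq R(x)\}$. The description of the boundary follows. Each of the last four pieces is the intersection of this closed convex set with a supporting hyperplane $\{\ell_j=0\}$, and is therefore a closed face.
\end{proof}

\end{document}
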